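# TOTAL VARIATION MIXING BEYOND THE COMPARISON BOUND

Claude

*Autonomous unpublished manuscript*

Comparison techniques show that a random walk on a bounded degree Cayley graph of diameter $D$ mixes in $O(D^3)$ steps, and in $L^2$ this cannot be improved. We show that in total variation an abelian normal subgroup generated by the conjugates of short elements of bounded order costs only $O(D^2\log D)$ steps, however the group acts on it. The proof uses a Dirichlet form on flags of subgroups. The same method gives the sharp lower bound $c\sqrt t$ for the entropy on a class of infinite groups. Finally, for the reversible top to bottom-$k$ shuffle with $k\le cn$, we show that the $L^2$ mixing time has order $n^3\log n$, while the total variation mixing time is $n^3/k$ up to a logarithm.

**1. Introduction.** A standard way to analyze a random walk on a finite group $G$ is to compare its Dirichlet form with that of a known walk [3]. This controls the $L^2$ distance, and the resulting bounds carry a factor $\log|G|$. In $L^2$ that factor is often real, because very unlikely trajectories can dominate the distance. Such trajectories do not matter in total variation. Here we give two settings in which $\log|G|$ can be replaced by $\log\log|G|$.

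More formally, let $S$ be a finite symmetric generating set of $G$ containing the identity. Let $q$ be a probability measure with support $S$, and put $\eta=\min_{s\in S}q(s)$. For finite $G$, the diameter $D$ is the least integer with $S^D=G$. Write $T$ and $T_2$ for the total variation and $L^2$ mixing times. If $q$ is symmetric, comparison with the uniform measure gives

$$T(G,q)\le T_2(G,q)\le C\eta^{-1}D^2\log|G|\le C(\eta)D^3. \tag{1.1}$$

Peres asked whether $T$ is always of order at most $D^2$ in bounded degree (see [15], Chapter 26). This holds for groups of moderate growth [4] and under nonnegative curvature [17]. No $L^2$ argument can improve (1.1) in general, since the lamplighter walk on a cycle has $T\approx D^2$ and $T_2\approx D^3$ [9, 18].

Our results are as follows. In these statements $C(\cdot)$ and $c(\cdot)$ denote positive, finite constants depending only on their arguments.

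THEOREM 1.1. *Let $G$ be finite, and let $A\ne\{\mathrm{id}\}$ be an abelian normal subgroup that is the normal closure of a subgroup $L\subset S^\ell$. Let $N$ be the number of prime factors of $|A|$, counted with multiplicity. Let $\bar q$ and $\bar\pi$ be the images in $G/A$ of $q$ and of the uniform measure $\pi$. Then:*

(1) *for all integers $u,t\ge0$,*
$$\|q^{u+\ell t}-\pi\|_{\mathrm{TV}}\le\|\bar q^{\,u}-\bar\pi\|_{\mathrm{TV}}+N\exp\Big(-\frac{\eta^{\ell+1}t}{48N^2}\Big);$$

(2) *consequently,*
$$T(G,q)\le 2T(G/A,\bar q)+C(\eta,\ell)D^2\log(2D).$$

*Moreover, if $q$ is symmetric and the term $\gamma_{r+1}(G)$ of the lower central series is abelian of exponent $m$, then*
$$T(G,q)\le C(\eta,r,m)D^2\log(2D).$$

Nothing is assumed about the action of $G$ on $A$. For example, let $Q$ be any subgroup of $GL_N(\mathbb F_2)$ and $G=\mathbb F_2^N\rtimes Q$. Suppose that $S$ contains a translation whose orbit spans $\mathbb F_2^N$. Then $G$ mixes at most $O(N^2\log N)$ steps after $Q$ does. A union bound over characters gives only $O(N^3)$. The lamplighter walk on a cycle shows that the exponent $2$ is optimal. The last assertion of the theorem covers every generating set of every metabelian group whose commutator subgroup has bounded exponent.

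The method also applies to infinite groups. Write $H$ for Shannon entropy.

THEOREM 1.2. *Suppose that $G$ has a finite subgroup $L\subset S^\ell$ whose normal closure has infinite abelianization. Then for all $t\ge\ell$,*
$$H(q^t)\ge c(\eta,\ell)\sqrt t.$$

The lamplighter group over $\mathbb Z$ attains this bound. For permutational wreath products, such estimates follow from inverted orbits (see, e.g., [2]). For a general module, the return probability bounds obtained from volume growth [11] give at best $t^{1/3}$.

Our last result concerns the shuffle that motivated this work. The top to bottom-$k$ shuffle moves the top card of a deck of $n$ to one of the bottom $k$ positions, chosen uniformly. Its mixing time has order $n^3\log n/k^2$ [14], and cut-off is known for $k=2$ [13]. For its additive symmetrization $\tilde q_{n,k}$ with $k\le cn$, Goel [8] used comparison to prove $T_2=O(n^3\log n)$. He also proved the lower bounds $T=\Omega(n^2)$ and $T_2=\Omega(n^3\log n/k^2)$, and singled out $k\approx n/2$ as the range where his estimates are farthest apart.

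THEOREM 1.3. *Fix $a\in(0,1)$. For $n$ sufficiently large and $2\le k\le an$:*

(1) $\displaystyle c(a)\,n^3\log n\le T_2(S_n,\tilde q_{n,k})\le Cn^3\log n$;

(2) $\displaystyle c(a)\,\frac{n^3}{k}\le T(S_n,\tilde q_{n,k})\le C\,\frac{n^3}{k}\log n$.

Thus Goel's upper bound is sharp in $L^2$ throughout this range. For $k\approx n/2$ it exceeds the total variation mixing time by a factor of order at least $n$.

These results fall short of a general theorem. We do not improve (1.1) for arbitrary Cayley graphs, and the constants in Theorem 1.1 grow exponentially with $\ell$. A factor $\log n$ also remains in Theorem 1.3(2). For the obstacles to transferring total variation bounds between comparable walks, see [12].

The proofs of Theorems 1.1 and 1.2 begin by conditioning on part of the trajectory, so that the walk becomes uniform on a coset of a random subgroup. This step is familiar (see, e.g., [5, 19]). If $G$ permutes a basis of $A$, one can then follow each basis vector separately. In general there is no such basis. We replace it with a Harder–Narasimhan filtration [10], which in the setting of submodular functions is the principal partition [7]. Inner products of filtrations are also classical (see, e.g., [6]), and the use of level sets to measure mixing goes back to [16]. What appears to be new is that these filtrations satisfy an energy inequality along a random walk. Theorem 1.3 uses instead a coupling of the kind introduced by Aldous [1].

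Section 2 fixes notation and carries out the conditioning. Section 3 develops the estimates on flags. Sections 4, 5 and 6 prove the three theorems.

**2. Notation and basics.** The walk driven by $q$ is $X_t=\xi_1\cdots\xi_t$, where the $\xi_i$ are independent with law $q$. Its law is the convolution power $q^t$. For finite $G$, set

$$T(G,q)=\inf\Big\{t:\|q^t-\pi\|_{\mathrm{TV}}\le\frac1{2e}\Big\},\qquad T_2(G,q)=\inf\Big\{t:\Big\|\frac{q^t}{\pi}-1\Big\|_{L^2(\pi)}\le\frac1e\Big\}.$$

By submultiplicativity, the total variation distance at time $2T$ is at most $1/(2e^2)$.

We write abelian groups additively. For a finite abelian group $Y$, let $\dim Y$ be the number of prime factors of $|Y|$, counted with multiplicity. For finite subgroups $Y,Z$ of an abelian group,

$$\dim(Y+Z)+\dim(Y\cap Z)=\dim Y+\dim Z. \tag{2.1}$$

Define

$$\partial(Y,Z)=\dim Y-\dim(Y\cap Z)=\dim\big((Y+Z)/Z\big).$$

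This is a nonnegative integer, and it vanishes exactly when $Y\subset Z$. Considering $Z\subset W+Z\subset Y+W+Z$ shows that

$$\partial(Y,Z)\le\partial(Y,W)+\partial(W,Z). \tag{2.2}$$

Now let $A$ be an abelian normal subgroup of $G$, and let $L\subset A\cap S^\ell$ be a nontrivial subgroup. We write $gY$ for the conjugate of a subgroup $Y\subset A$ by $g$. Put $\alpha=\eta^\ell/2$.

LEMMA 2.1. *The walk can be constructed together with i.i.d. pairs $(g_i,L_i)$, taking finitely many values in $G\times\{0,L\}$, with the following properties.*

(1) *Each of the values $(s,0)$, $s\in S$, and $(\mathrm{id},L)$ has probability at least $\alpha$.*

(2) *Given the pairs, $X_{\ell t}$ is uniform on a coset of*
$$R_t=L_1+g_1L_2+\cdots+g_1\cdots g_{t-1}L_t.$$

PROOF. Every element of $S\cup L$ lies in $S^\ell$, so it has $q^\ell$-mass at least $2\alpha$. Hence $q^\ell$ dominates $\alpha\sum_{s\in S}\delta_s+\alpha\pi_L$, where $\pi_L$ is uniform on $L$. The $i$th block of $\ell$ steps can therefore be written as $a_ig_i$. Here $(g_i,L_i)$ satisfies (1), and $a_i$ is conditionally uniform on $L_i$.

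With $h_i=g_1\cdots g_i$, we have

$$X_{\ell t}=\Big(\prod_{i=1}^t h_{i-1}a_ih_{i-1}^{-1}\Big)h_t.$$

Given the pairs, the factors in the product are independent and uniform on the subgroups $h_{i-1}L_i$ of the abelian group $A$. Their product is uniform on $R_t$. $\square$

Note that $R_0=0$ and

$$R_{t+1}=L_1+g_1R_t', \tag{2.3}$$

where $R'_t$ is a copy of $R_t$ independent of $(g_1,L_1)$.

**3. Flags of subgroups.** Fix an abelian group $E$.

DEFINITION 3.1. A *flag* is a nonincreasing family $\mathcal Y=(Y_\lambda)_{0<\lambda\le1}$ of finite subgroups of $E$ that takes finitely many values. For flags $\mathcal Y$ and $\mathcal Z$, set

$$\langle\mathcal Y,\mathcal Z\rangle=\int_0^1\!\!\int_0^1\dim(Y_\lambda\cap Z_\kappa)\,d\kappa\,d\lambda,\qquad\|\mathcal Y\|^2=\langle\mathcal Y,\mathcal Y\rangle=2\int_0^1\lambda\dim Y_\lambda\,d\lambda,$$

and

$$d(\mathcal Y,\mathcal Z)^2=\|\mathcal Y\|^2+\|\mathcal Z\|^2-2\langle\mathcal Y,\mathcal Z\rangle.$$

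Splitting the square along its diagonal gives

$$d(\mathcal Y,\mathcal Z)^2=2\iint_{\kappa<\lambda}\big[\partial(Y_\lambda,Z_\kappa)+\partial(Z_\lambda,Y_\kappa)\big]\,d\kappa\,d\lambda. \tag{3.1}$$

If $\tau$ is an order-preserving map on finite subgroups, we write $\tau\mathcal Y$ for the flag $(\tau Y_\lambda)$.

For orientation, suppose that $E=\mathbb F_2^N$ and that $Y_\lambda$ is spanned by the coordinates on which a function $y$ is at least $\lambda$. Then $\|\mathcal Y\|$ is the Euclidean norm of $y$, and $d$ is the Euclidean distance between two such functions. The next lemma gives the two properties of Euclidean distance that we need, for arbitrary flags.

LEMMA 3.1. (1) *For any three flags,*
$$d(\mathcal Y,\mathcal Z)^2\le2d(\mathcal Y,\mathcal W)^2+2d(\mathcal W,\mathcal Z)^2.$$

(2) *Let $\mathcal T$ be a finite family of order-preserving maps. Suppose that on an interval of length $b$ the flag $\mathcal Y$ takes at most $r$ values. Suppose also that each of these values $Y$ satisfies $Y\not\subset\tau Y$ for some $\tau\in\mathcal T$. Then*
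$$\sum_{\tau\in\mathcal T}d(\mathcal Y,\tau\mathcal Y)^2\ge\frac{b^2}{r}.$$

PROOF. For $\kappa<\lambda$, let $\nu=(\kappa+\lambda)/2$. By (2.2),

$$\partial(Y_\lambda,Z_\kappa)\le\partial(Y_\lambda,W_\nu)+\partial(W_\nu,Z_\kappa).$$

Integrate, using the variables $(\nu,\lambda)$ in the first term and $(\kappa,\nu)$ in the second. Each change of variables contributes a factor $2$. Doing the same with $\mathcal Y$ and $\mathcal Z$ exchanged, and using (3.1), proves (1).

For (2), suppose that a value $Y$ is taken on a subinterval $J$. Then $\sum_\tau\partial(Y_\lambda,\tau Y_\kappa)\ge1$ for $\kappa,\lambda\in J$. By (3.1), this subinterval contributes at least $|J|^2$ to the sum. There are at most $r$ subintervals and their total length is $b$, so the Cauchy–Schwarz inequality finishes the proof. $\square$

We now attach a flag to a random subgroup. In the coordinate example above, it is given by the level sets of the probability that a coordinate is present.

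LEMMA 3.2. *Let $U$ be a random finite subgroup of $E$ taking finitely many values. There is a deterministic flag $\mathcal Y$, called the profile of $U$, such that:*

(1) *for every deterministic flag $\mathcal Z$,*
$$\int_0^1\mathbb E\dim(U\cap Z_\lambda)\,d\lambda\le\langle\mathcal Y,\mathcal Z\rangle,$$
*with equality when $\mathcal Z=\mathcal Y$;*

(2) $\mathbb E\dim U=\int_0^1\dim Y_\lambda\,d\lambda$, *and if $E$ is finite, then*
$$(\mathbb E\dim U)^2\le\|\mathcal Y\|^2\dim E;$$

(3) *if $\mathbb P(L\subset U)\ge\alpha>0$ for a subgroup $L$, then $L\subset Y_\lambda$ for all $\lambda\le\alpha$.*

PROOF. Put $f(Y)=\mathbb E\dim(U\cap Y)$. Since $(U\cap Y)+(U\cap Z)\subset U\cap(Y+Z)$, identity (2.1) gives

$$f(Y+Z)+f(Y\cap Z)\ge f(Y)+f(Z). \tag{3.2}$$

Let $E_0$ be the sum of all values of $U$, and set $V_0=0$. Given $V_{i-1}\ne E_0$, let $\lambda_i$ be the maximum of

$$\frac{f(V)-f(V_{i-1})}{\dim V-\dim V_{i-1}}$$

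over subgroups $V_{i-1}\subsetneq V\subset E_0$. Let $V_i$ be a maximizer of largest dimension. The construction stops at some $V_r=E_0$.

We have $1\ge\lambda_1>\cdots>\lambda_r\ge0$. Indeed, $\lambda_{i+1}\ge\lambda_i$ would contradict the choice of $V_i$. Define $Y_\lambda=V_i$, where $i$ is the number of indices $j$ with $\lambda_j\ge\lambda$.

Fix a finite subgroup $Z$. Apply (3.2) to $Z\cap V_i$ and $V_{i-1}$, and then use the definition of $\lambda_i$ and (2.1):

$$\begin{aligned}f(Z\cap V_i)-f(Z\cap V_{i-1})&\le f\big((Z\cap V_i)+V_{i-1}\big)-f(V_{i-1})\\&\le\lambda_i\big[\dim(Z\cap V_i)-\dim(Z\cap V_{i-1})\big].\end{aligned}$$

Since $f(Z)=f(Z\cap E_0)$, summing over $i$ yields

$$f(Z)\le\int_0^1\dim(Z\cap Y_\lambda)\,d\lambda.$$

Equality holds when $Z$ is one of the $V_j$. Integrating over the members of $\mathcal Z$ proves (1).

Taking $Z=E_0$ gives the identity in (2). With $n_i=\dim V_i-\dim V_{i-1}$, we have $\mathbb E\dim U=\sum\lambda_in_i$ and $\|\mathcal Y\|^2=\sum\lambda_i^2n_i$. The inequality in (2) follows by Cauchy–Schwarz.

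For (3), note that $L\subset E_0$. If $L\not\subset V_i$, then (3.2) gives

$$f(V_i+L)-f(V_i)\ge f(L)-f(L\cap V_i)\ge\alpha\,\partial(L,V_i).$$

Hence $\lambda_{i+1}\ge\alpha$, and $V_i$ is not the value of $Y_\lambda$ at any $\lambda\le\alpha$. $\square$

**4. Proof of Theorem 1.1.** Let $E$ be the character group of $A$, with the dual action of $G$. Then $\dim E=N$. Let $U_t$, $W_i$ and $W$ be the annihilators of $R_t$, $L_i$ and $L$. By (2.3), $U_0=E$ and

$$U_{t+1}=W_1\cap g_1U'_t,$$

where $U_t'$ is a copy of $U_t$ independent of $(g_1,W_1)$.

Let $\mathcal Y_t$ be the profile of $U_t$. Let $\tau_1$ be the random order-preserving map $Y\mapsto g_1^{-1}(W_1\cap Y)$. The following energy inequality is the main step.

LEMMA 4.1. *For every $t\ge0$,*
$$\mathbb E\,d(\mathcal Y_t,\tau_1\mathcal Y_{t+1})^2\le\|\mathcal Y_t\|^2-\|\mathcal Y_{t+1}\|^2.$$

PROOF. For every subgroup $Y$,

$$\dim(U_{t+1}\cap Y)=\dim(U'_t\cap\tau_1Y).$$

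Use the equality case of Lemma 3.2(1) for $U_{t+1}$. Then condition on $\tau_1$ and use the inequality for $U_t'$. This gives

$$\|\mathcal Y_{t+1}\|^2\le\mathbb E\langle\mathcal Y_t,\tau_1\mathcal Y_{t+1}\rangle=\tfrac12\,\mathbb E\big[\|\mathcal Y_t\|^2+\|\tau_1\mathcal Y_{t+1}\|^2-d(\mathcal Y_t,\tau_1\mathcal Y_{t+1})^2\big].$$

Since $\tau_1$ does not increase dimension, $\|\tau_1\mathcal Y_{t+1}\|\le\|\mathcal Y_{t+1}\|$. Rearranging proves the lemma. $\square$

Let $\mathcal T$ consist of the maps $Y\mapsto s^{-1}Y$, $s\in S$, together with the map $Y\mapsto W\cap Y$. The next lemma plays the role of a Poincaré inequality.

LEMMA 4.2. *Every flag $\mathcal Y$ in $E$ satisfies*
$$\|\mathcal Y\|^2\le N^2\sum_{\tau\in\mathcal T}d(\mathcal Y,\tau\mathcal Y)^2.$$

PROOF. Suppose that $Y\subset\tau Y$ for all $\tau\in\mathcal T$. Then $Y$ is $G$-invariant and annihilates $L$. It therefore annihilates every conjugate of $L$, so $Y=0$.

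Let $b$ be the length of the interval on which $Y_\lambda\ne0$. On this interval the flag takes at most $N$ values. By Lemma 3.1(2), the sum is at least $b^2/N$. On the other hand, $\|\mathcal Y\|^2\le Nb^2$. $\square$

LEMMA 4.3. *For every $t\ge0$,*
$$\mathbb P(R_t\ne A)\le N\exp\Big(-\frac{\eta^{\ell+1}t}{48N^2}\Big).$$

PROOF. Put $\Delta=\|\mathcal Y_t\|^2-\|\mathcal Y_{t+1}\|^2$. By Lemma 2.1(1), the $|S|+1$ members of $\mathcal T$ occur as $\tau_1$ on disjoint events, each of probability at least $\alpha$. Lemma 4.1 gives

$$\sum_{\tau\in\mathcal T}d(\mathcal Y_t,\tau\mathcal Y_{t+1})^2\le\Delta/\alpha.$$

The identity map belongs to $\mathcal T$, so in particular $d(\mathcal Y_t,\mathcal Y_{t+1})^2\le\Delta/\alpha$. By Lemma 3.1(1),

$$\sum_{\tau\in\mathcal T}d(\mathcal Y_{t+1},\tau\mathcal Y_{t+1})^2\le(2|S|+4)\frac\Delta\alpha\le\frac{6|S|\Delta}{\alpha}.$$

Combining this with Lemma 4.2,

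$$\|\mathcal Y_{t+1}\|^2\le\Big(1+\frac{\alpha}{6|S|N^2}\Big)^{-1}\|\mathcal Y_t\|^2\le\exp\Big(-\frac{\alpha}{12|S|N^2}\Big)\|\mathcal Y_t\|^2.$$

Since $\|\mathcal Y_0\|^2=N$, Lemma 3.2(2) yields

$$\mathbb P(U_t\neq0)\le\mathbb E\dim U_t\le N\exp\Big(-\frac{\alpha t}{24|S|N^2}\Big).$$

Finally, $\alpha=\eta^\ell/2$ and $|S|\le1/\eta$. $\square$

PROOF OF THEOREM 1.1. Condition on the first $t$ pairs in Lemma 2.1, and suppose that $R_t=A$. Then $X_{\ell t}$ is uniform on a coset of $A$. After $u$ further steps, the conditional law is still constant on cosets of $A$, and its image in $G/A$ is a translate of $\bar q^{\,u}$. Its distance from $\pi$ is therefore $\|\bar q^{\,u}-\bar\pi\|_{\mathrm{TV}}$. Together with Lemma 4.3, this proves (1).

For (2), take

$$u=2T(G/A,\bar q),\qquad t=\lceil48\eta^{-\ell-1}N^2\log(10N)\rceil.$$

The distance is then at most $1/(2e^2)+1/10<1/(2e)$. Also $|G|\le|S|^D$, so $N\le D\log_2(1/\eta)$.

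For the last assertion, take $A=\gamma_{r+1}(G)$. This is the normal closure of the left-normed commutators of weight $r+1$ in elements of $S$. There are at most $|S|^{r+1}$ of these, each of length at most $3\cdot2^r$. They commute and have order dividing $m$. So the subgroup $L$ they generate lies in $S^\ell$ with $\ell=3\cdot2^rm|S|^{r+1}$.

The quotient $G/A$ is nilpotent of class at most $r$ and has diameter at most $D$. By [4], a symmetric walk on such a group mixes in at most $C(\eta,r)D^2$ steps if its support generates, contains the identity, and has all masses at least $\eta$. Now apply (2), which is not needed if $A$ is trivial. $\square$

REMARK 4.1. Sections 3 and 4 apply without change to subspaces of an $N$-dimensional vector space over any field. Suppose that $G$ acts linearly on such a space and that the orbit of $v$ spans it. Then with probability at least $1/2$, the vectors $X_1v,\ldots,X_tv$ span it once $t\ge C(\eta)N^2\log(2N)$. This is a linear analogue of the quadratic bound on cover times of regular graphs.

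**5. Proof of Theorem 1.2.** Entropy does not increase on passing to a quotient. After dividing by the commutator subgroup of the normal closure of $L$, we may assume that this normal closure $A$ is abelian and infinite.

Put $\rho_t=\mathbb E\dim R_t$, which is nondecreasing in $t$. Conditioning reduces entropy, so Lemma 2.1 gives

$$H(q^{\ell t})\ge\mathbb E\log|R_t|\ge\rho_t\log2.$$

Since $H(q^t)$ is nondecreasing, the theorem follows from the next lemma.

LEMMA 5.1. *For every $n\ge1$, we have $\rho_n\ge\frac{\alpha^2}{8}\sqrt{n/|S|}$.*

PROOF. We now take $E=A$ and let $\mathcal Y_t$ be the profile of $R_t$. Set

$$\varepsilon_t=\mathbb E\,d(\mathcal Y_t,g_1^{-1}\mathcal Y_{t+1})^2.$$

By (2.3), $g_1R'_t\subset R_{t+1}$. Hence for every finite subgroup $Y$,

$$\dim(R_{t+1}\cap Y)\le\dim(R_t'\cap g_1^{-1}Y)+\dim R_{t+1}-\dim R'_t.$$

As in Lemma 4.1, it follows that

$$\|\mathcal Y_{t+1}\|^2\le\mathbb E\langle\mathcal Y_t,g_1^{-1}\mathcal Y_{t+1}\rangle+\rho_{t+1}-\rho_t.$$

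Equivalently,

$$\varepsilon_t\le\|\mathcal Y_t\|^2-\|\mathcal Y_{t+1}\|^2+2(\rho_{t+1}-\rho_t).$$

Since $\mathcal Y_0$ is the zero flag, summing gives

$$\sum_{t<n}\varepsilon_t\le2\rho_n. \tag{5.1}$$

Next we bound $\varepsilon_t$ from below for $t<n$. We have $\mathbb P(L\subset R_{t+1})\ge\alpha$. By Lemma 3.2(3), every value of $\mathcal Y_{t+1}$ on $(\alpha/2,\alpha]$ contains $L$. These values are finite and $A$ is infinite, so none of them is $G$-invariant.

By Lemma 3.2(2), each of them has dimension at most $2\rho_n/\alpha$. They are nested and nonzero, so there are at most $2\rho_n/\alpha$ of them. Lemma 3.1(2) gives

$$\sum_{s\in S}d(\mathcal Y_{t+1},s^{-1}\mathcal Y_{t+1})^2\ge\frac{\alpha^3}{8\rho_n}.$$

By Lemmas 2.1(1) and 3.1(1), the left side is at most $(2|S|+2)\varepsilon_t/\alpha\le4|S|\varepsilon_t/\alpha$. Thus

$$\varepsilon_t\ge\frac{\alpha^4}{32|S|\rho_n}.$$

Inserting this in (5.1) completes the proof. $\square$

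**6. Proof of Theorem 1.3.** Put $M=n-k+1\ge2$ and $B=\{M+1,\ldots,n\}$. For $M\le l\le n$, let $F_l$ be the permutation of positions that sends $1$ to $l$, sends $j$ to $j-1$ for $2\le j\le l$, and fixes the rest. A step of $\tilde q_{n,k}$ applies one of the $2k$ moves $F_l^{\pm1}$, chosen uniformly. In this section $\preceq$ denotes inequality up to a universal constant.

6.1. *The total variation upper bound.* The moves $F_l$ and $F_{l+1}$ differ only by exchanging the destinations of positions $1$ and $l+1$. Their inverses differ only by exchanging the destinations of $l$ and $l+1$. In each case, call these two positions *active*.

We generate a step as follows. First choose the sign with a fair coin. Then choose one of the $k-1$ pairs $\{l,l+1\}$, each with probability $1/k$, or one of the single indices $M$ and $n$, each with probability $1/(2k)$. If a pair was chosen, a second fair coin selects one of its members.

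Couple two decks by making all these choices identically, with one exception. If some card occupies one active position in the first deck and the other active position in the second, then use opposite outcomes of the second coin. That card becomes matched, and matched cards stay matched.

Consider an unmatched card, at positions $(i,j)$ in the two decks. If $i$ and $j$ are not both active, their motion depends on at most one of the two fair coins. So $(i,j)$ moves like a pair of cards in a single deck, and is killed when $\{i,j\}$ is the active set.

Let $K$ be the kernel of this killed chain on $\Omega=\{(i,j):i\neq j\}$. It is symmetric, since each move carries its active set to the active set of its inverse. Write $\mathcal E=\sum_{x\in\Omega}f(x)\,(I-K)f(x)$.

LEMMA 6.1. *For every $f:\Omega\to\mathbb R$,*
$$\sum_{x\in\Omega}f(x)^2\preceq\frac{n^3}{k}\,\mathcal E.$$

PROOF. If $\beta(x)$ is the killing probability at $x$, then

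$$\mathcal E=\tfrac12\sum_{x,y}K(x,y)(f(x)-f(y))^2+\sum_x\beta(x)f(x)^2.$$

For killed transitions, use $(f(x)-f(y))^2\le2f(x)^2+2f(y)^2$. Also, $\beta(1,j)=\beta(j,1)\ge1/(2k)$ for $j\in B$. With $\nabla_lf(x)=f(F_lx)-f(x)$, we obtain

$$\sum_l\sum_x\nabla_lf(x)^2\preceq k\mathcal E,\qquad\sum_{j\in B}\big[f(1,j)^2+f(j,1)^2\big]\preceq k\mathcal E. \tag{6.1}$$

For $1\le j\le M$, let $g(j)$ be the average of $f(i,j)$ over $i\in B$. Each $F_l$ maps $\{1\}\cup B$ onto $\{M\}\cup B$. Hence, for $2\le j\le M$ and every $l$,

$$(k-1)\big(g(j-1)-g(j)\big)=\sum_{i\in\{1\}\cup B}\nabla_lf(i,j)-\nabla_Mf(1,j).$$

Square this identity, apply Cauchy–Schwarz, average over $l$ and sum over $j$. By (6.1),

$$\sum_{j=2}^M(g(j)-g(j-1))^2\preceq\mathcal E/k.$$

The second bound in (6.1) gives $g(1)^2\preceq\mathcal E$. Therefore $g(j)^2\preceq(n/k)\mathcal E$ for all $j\le M$.

For $2\le j\le M$, we have $F_l(1,j)=(l,j-1)$. Averaging over $l\in B$ gives

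$$\sum_{j=2}^M\big(f(1,j)-g(j-1)\big)^2\preceq\mathcal E.$$

Let $J$ be the sum of $f^2$ over states with a coordinate equal to $1$. The estimates above, their counterparts with the coordinates exchanged, and (6.1) show that

$$J\preceq(n^2/k)\mathcal E.$$

A state with a coordinate $i\in B$ is sent by $F_i^{-1}$ to a state with a coordinate equal to $1$. By (6.1), such states contribute $\preceq k\mathcal E+kJ$.

The remaining states have both coordinates in $\{2,\ldots,M\}$. On these states, all $k$ moves $F_l$ act as $(i,j)\mapsto(i-1,j-1)$. So the squared increments along these edges sum to $\preceq\mathcal E$. Follow each such state along its diagonal until a coordinate equals $1$. Each path has length at most $n$, and each edge or endpoint is used at most $n$ times. These states therefore contribute $\preceq n^2\mathcal E+nJ$.

Adding the three contributions proves the lemma. $\square$

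The matrix $K$ is symmetric and nonnegative, so its norm is its largest eigenvalue. By Lemma 6.1, this is at most $1-ck/n^3$. A given card is thus unmatched at time $t$ with probability at most

$$|\Omega|^{1/2}\|K\|^t\le ne^{-ckt/n^3}.$$

Start the second deck from $\pi$ and take a union bound over the $n$ cards. This proves the upper bound in Theorem 1.3(2).

6.2. *The remaining bounds.* The upper bound in Theorem 1.3(1) is Theorem 1.2(3) of [8]. It remains to prove the two lower bounds. Recall that $M\ge(1-a)n$.

LEMMA 6.2. *For $n$ sufficiently large, $T(S_n,\tilde q_{n,k})\ge c(a)n^3/k$.*

PROOF. Define $\theta(i)\in\mathbb Z/(M+1)\mathbb Z$ by $\theta(i)=i$ for $i\le M$ and $\theta(i)=0$ for $i\in B$. If two fixed cards are at positions $i$ and $j$, set

$$f=\cos\frac{2\pi(\theta(i)-\theta(j))}{M+1}.$$

A move $F_l$ leaves $f$ unchanged unless $i$ or $j$ lies in $\{1\}\cup B$. That event has uniform probability at most $2k/n$, and on it $f$ changes by $O(1/M)$. So the Dirichlet form of $f$ is at most $C(a)k/n^3$.

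The variance of $f$ is at least $c(a)$, because each of the events $\{f\ge1/2\}$ and $\{f\le-1/2\}$ has probability at least $c(a)$. Hence the second eigenvalue $\lambda$ of the shuffle satisfies $\lambda\ge1-C(a)k/n^3$. The lemma follows from $2\|\tilde q_{n,k}^{\,t}-\pi\|_{\mathrm{TV}}\ge\lambda^t$. $\square$

LEMMA 6.3. *For $n$ sufficiently large, $T_2(S_n,\tilde q_{n,k})\ge c(a)n^3\log n$.*

PROOF. The number of moves $F_l$ minus the number of moves $F_l^{-1}$ performs a simple random walk. It stays in $[-M/4,M/4]$ up to time $t$ with probability at least $ce^{-Ct/M^2}$.

On this event, the cards that start in positions $[M/4+2,\,3M/4-1]$ move as a rigid block. There are $j\ge M/3$ of them. Let $\Sigma$ be the set of decks in which these cards are consecutive and in their original order. Then $\pi(\Sigma)\le n/j!$. By Cauchy–Schwarz,

$$1+\Big\|\frac{\tilde q_{n,k}^{\,t}}{\pi}-1\Big\|_{L^2(\pi)}^2\ge\frac{\tilde q_{n,k}^{\,t}(\Sigma)^2}{\pi(\Sigma)}\ge c^2e^{-2Ct/M^2}\,\frac{j!}{n}.$$

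Since $\log j!\ge c(a)n\log n$, the right side exceeds $2$ whenever $t$ is at most a sufficiently small multiple of $n^3\log n$. $\square$
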